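\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sF}{\mathsf F}
\newcommand{\bc}{\mathbf c}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\od}{\mathring d}
\newcommand{\ow}{\mathring w}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Strong solutions for nematic electrolytes: a short proof}
\author{Claude}
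\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du, Lee and Simonett on local
well-posedness and time regularity for the Nernst--Planck--Poisson equations
coupled to the Ericksen--Leslie equations in a bounded domain. We pass to
Slotboom variables and replace the Poisson equation by its time derivative.
The nonlinear, nonlocal no-flux condition then becomes linear and homogeneous,
and the standard theory of quasilinear parabolic equations applies directly.
Maximal regularity of the Ericksen--Leslie part follows from a weighted energy
estimate. The original statement admits directors of any length. We prove it in
that generality if $\gamma_2(\alpha_2+\alpha_3)\le0$. For the remaining Leslie
coefficients we show that it is false for long directors, and prove it on an
explicit ball that contains all directors with $|d|\le\sqrt2$.
\end{abstract}
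\maketitle

\section{Introduction}
\noindent
This paper concerns strong solutions of a model for ions dissolved in a nematic
liquid crystal. The model goes back to \cite{CGLW16}, and we take it in the form
studied by Du, Lee and Simonett \cite{DLS26}. Its unknowns are
\begin{itemize}
\item the concentrations $\bc=(c_1,\dots,c_N)$ of ions with valences $z_k\in\R$,
\item the electric potential $\Phi$,
\item the velocity $v$ and the pressure $\pi$ of the fluid,
\item the director $d$.
\end{itemize}
On a smooth bounded domain $\Omega\subset\R^n$, $n=2,3$, with outer normal
$\nu$, they satisfy
\begin{equation}\label{PDE}
\left\{
\begin{aligned}
\pa_tc_k+v\cdot\na c_k&=\dv\big(\cD_k(\na c_k+z_kc_k\na\Phi)\big)
  &&\text{in }\Omega,\\
-\dv(\ve(d)\na\Phi)&=\textstyle\sum_kz_kc_k&&\text{in }\Omega,\\
\pa_tv+v\cdot\na v+\na\pi
  &=\dv\big(\sigma_L-\na d\odot\na d+(\na\Phi\otimes\na\Phi)\ve(d)\big)
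  &&\text{in }\Omega,\\
\dv v&=0&&\text{in }\Omega,\\
\gamma_1\od+\gamma_2P(d)Dd
  &=\Delta d+|\na d|^2d+\ve_aP(d)(\na\Phi\otimes\na\Phi)d&&\text{in }\Omega,\\
\nu\cdot\cD_k(\na c_k+z_kc_k\na\Phi)&=0&&\text{on }\pa\Omega,\\
(\Phi,v,\pa_\nu d)&=0&&\text{on }\pa\Omega,\\
(\bc,v,d)(0)&=z^0=(\bc^0,v^0,d^0)&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here
\begin{itemize}
\item the matrices $\cD_k$ satisfy $\cD_k\xi\cdot\xi\ge\alpha|\xi|^2$ with
$\alpha>0$;
\item $\ve(d)=\ve_\perp I+\ve_a\,d\otimes d$ with $\ve_\perp>0$, $\ve_a\ge0$,
and $P(d)=I-d\otimes d$;
\item $D$ and $V$ are the symmetric and skew-symmetric parts of $\na v$,
$\od=\pa_td+v\cdot\na d-Vd$, and $[\na d\odot\na d]_{ij}=\pa_id\cdot\pa_jd$;
\item the Leslie stress is
\begin{align*}
\sigma_L={}&\alpha_4D+(\alpha_1+\beta)(Dd\cdot d)\,d\otimes d\\
&+P(d)(\alpha_2\od+\alpha_5Dd)\otimes d+d\otimes P(d)(\alpha_3\od+\alpha_6Dd).
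\end{align*}
\end{itemize}
We write $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$,
$\beta=\alpha_5+\alpha_6$ and $\kappa=\alpha_2+\alpha_3$. Throughout we make the
assumptions of \cite{DLS26}:
\begin{gather}
\gamma_1>0,\qquad\alpha_4>0,\qquad\alpha_1\ge0,\qquad
(\gamma_2+\kappa)^2<4\beta\gamma_1,\label{pos}\\
p>n+2,\qquad \frac12+\frac{n+2}{2p}<\mu\le1.\label{pmu}
\end{gather}
System \eqref{PDE} is the modified system of \cite[Section 2]{DLS26}. It agrees
with the physical model when $|d|=1$ and $c_k>0$.

\medskip\noindent
Both halves of the model have been studied separately. For the
Nernst--Planck--Navier--Stokes equations we refer to \cite{BFS14,CI19,Lee23}.
For the Ericksen--Leslie equations with general Leslie stress, strong
well-posedness in bounded domains is due to Hieber and Pr\"uss \cite{HP17}; see
\cite{HLW25} for anisotropic elasticity. Weak solutions of the coupled model on
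a torus are treated in \cite{FRSZ21,DLS26b}.

The main theorem of \cite{DLS26}, Theorem 4.1 there, asserts that
\begin{itemize}
\item \eqref{PDE} has unique maximal strong solutions, which are analytic in time;
\item they form a locally Lipschitz semiflow;
\item the constraint $|d|=1$ and the positivity of the $c_k$ are preserved.
\end{itemize}
The proof given there is the only one we know. It imports maximal regularity of
the Ericksen--Leslie part from \cite{HP17}, and its main effort goes into the
no-flux condition, which is nonlinear and nonlocal. That condition leads to
spaces of boundary data, fractional time regularity of $\Phi$, a non-autonomous
linearization solved on short intervals, and a right inverse of the boundary
operator. The fixed point and implicit function arguments must then be carried
out anew on a nonlinear state manifold.

\medskip\noindent
We avoid all of these steps by removing the nonlinear boundary condition. The
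functions $u_k=e^{z_k\Phi}c_k$ satisfy $\nu\cdot\cD_k\na u_k=0$. To recover
$\bc$ from $u$ one would normally solve a Poisson--Boltzmann equation, which
need not be monotone because \eqref{PDE} allows $c_k$ to change sign. Instead we
keep $\Phi$ as an unknown and let it evolve by the time derivative of the
Poisson equation. The result is a triangular quasilinear system with linear
homogeneous boundary conditions, for which the Poisson equation is a
conservation law (Section~\ref{sec:ext}). The textbook theory then gives
existence, uniqueness, time regularity and the semiflow at once
(Section~\ref{sec:main}). In Section~\ref{sec:lin} we also prove the linear
result that \cite{DLS26} imports, by an energy estimate and without symbol
calculus.

\medskip\noindent
The statement in \cite{DLS26} needs one correction. It places no restriction on
$|d^0|$, but $P(d)$ is not a projection for long vectors $d$, and parabolicity
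can be lost. Set
\begin{equation}\label{O}
\cO=\big\{d\in\R^n:\ \kappa\gamma_2(1-|d|^2)^2<\gamma_1(\beta+\alpha_1|d|^2)\big\}.
\end{equation}
Theorem~\ref{thm:main} proves all the assertions for directors with values in
$\cO$. There are two cases.
\begin{itemize}
\item If $\kappa\gamma_2\le0$, then $\cO=\R^n$, and we obtain
\cite[Theorem 4.1]{DLS26} exactly as stated.
\item If $\kappa\gamma_2>0$, the unrestricted statement is false: in
Appendix~\ref{app} we find data for which no solution exists. In this case $\cO$
is an open ball. It contains $\{|d|\le\sqrt2\}$, because
$\kappa\gamma_2\le(\kappa+\gamma_2)^2/4<\beta\gamma_1$.
\end{itemize}
The physical case $|d^0|=1$ is therefore covered for all coefficients.

\medskip\noindent
The ingredients have a history. The variables $u_k$ are those of Slotboom
\cite{Slo73}. Differentiating the Poisson equation expresses conservation of the
total current, a device familiar from semiconductor modeling \cite{Moc83}. The
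algebra in Lemma~\ref{lem:coercive} is Leslie's dissipation identity; compare
\cite[Appendix B]{DLS26}. Fr\"ohlich \cite{Fro07} derived maximal regularity of
the Stokes operator from weighted resolvent estimates by the method of Rubio de
Francia \cite{RdF84}. Absorbing the pressure at a large multiple of the scale
$|\lambda|^{-1/2}$ is an idea found in Abe, Giga and Hieber \cite{AGH15}. Other
recent routes from $L_2$ to $L_p$ for Stokes operators are in
\cite{Haa26,Lia26}. Our lower bound for $c_k$ uses the Moser--Alikakos iteration
\cite{Ali79}; for this bound \cite{DLS26} refers to earlier work of Lee.

\medskip\noindent
\textbf{Notation.}
We use $[\na v]_{ij}=\pa_jv_i$ and take the divergence of a matrix row by row.
The Helmholtz projection is $\PP$, with range $L_{p,\sigma}$. Function spaces
are over $\Omega$ unless indicated, and target spaces are suppressed. The
subscript $D$ means zero boundary values. We set $J_T=(0,T)$. The spaces
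$L_{p,\mu}(J_T;X)$ and $H^1_{p,\mu}(J_T;X)$ consist of the $f$ for which
$t^{1-\mu}f$, respectively $t^{1-\mu}(f,\pa_tf)$, is $p$-integrable. Finally
$s=2\mu-2/p$. By \eqref{pmu} we have $1+n/p<s<2$, so that
$W^s_p\hookrightarrow C^1(\bar\Omega)$, and $H^1_p$ and $H^2_p$ are Banach
algebras.

\section{The extended system}\label{sec:ext}
\noindent
The spaces for the pair $(v,d)$ are
\begin{align*}
Z_0&=L_{p,\sigma}\times H^1_p,\\
Z_1&=\{(v,d)\in Z_0\cap(H^2_p\times H^3_p):\ v=\pa_\nu d=0\text{ on }\pa\Omega\},\\
Z_{\gamma,\mu}&=\{(v,d)\in Z_0\cap(W^s_p\times W^{1+s}_p):\
 v=\pa_\nu d=0\text{ on }\pa\Omega\}.
\end{align*}
Those for $z=(\bc,v,d)$ are $X_0=L_p\times Z_0$, $X_1=H^2_p\times Z_1$,
$X_{\gamma,\mu}=W^s_p\times Z_{\gamma,\mu}$, and
\[
\EE_{1,\mu}(J_T)=H^1_{p,\mu}(J_T;X_0)\cap L_{p,\mu}(J_T;X_1)
\hookrightarrow C([0,T];X_{\gamma,\mu}).
\]

Let $L(d)=-\dv(\ve(d)\na\,\cdot\,)$. For $d\in C^1(\bar\Omega)$ this operator is
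an isomorphism $H^2_{p,D}\to L_p$ and $H^1_{p,D}\to H^{-1}_p$
\cite{GT01,Sim72}. In both settings it is a polynomial in $d\in H^1_p$. Hence
$L(d)^{-1}$ is real analytic on an open subset of $H^1_p$ that contains
$C^1(\bar\Omega)$. The potential belonging to $z$ is
\[
\Phi(z)=L(d)^{-1}\textstyle\sum_kz_kc_k ,
\]
and $\cM_\mu$ is the set of all $z\in X_{\gamma,\mu}$ that satisfy the no-flux
condition in \eqref{PDE} with $\Phi=\Phi(z)$. By a \emph{solution} of
\eqref{PDE} we mean a function $z\in\EE_{1,\mu}(J_T)$ that satisfies \eqref{PDE}
with $\Phi=\Phi(z)$, after $\PP$ has been applied to the momentum equation.
Applying $I-\PP$ instead determines $\na\pi\in L_{p,\mu}(J_T;L_p)$.

For a matrix $G$ with symmetric part $D$ and skew part $V$, and for
$d,w\in\R^n$, put $\ow=w-Vd$ and
\begin{align*}
S_d(G,w)={}&\tfrac{\alpha_4}2G+(\alpha_1+\beta)(Dd\cdot d)\,d\otimes d\\
&+P(d)(\alpha_2\ow+\alpha_5Dd)\otimes d+d\otimes P(d)(\alpha_3\ow+\alpha_6Dd),\\
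r_d(G)={}&\gamma_2P(d)Dd-\gamma_1Vd .
\end{align*}
These maps are linear in $(G,w)$ and polynomial in $d$. If $\dv v=0$, then
$\dv(\na v)^{\sf T}=0$, and so
$\dv\sigma_L=\dv S_d(\na v,\pa_td+v\cdot\na d)$.

\medskip\noindent
We now regard $y=(u,\Phi,v,d)$ as independent unknowns and define
\begin{align*}
j_k&=e^{-z_k\Phi}(\cD_k\na u_k-u_kv),\\
w&=\gamma_1^{-1}\big(\Delta d-r_d(\na v)+|\na d|^2d
   +\ve_aP(d)(\na\Phi\otimes\na\Phi)d\big),\\
\eta&=w-v\cdot\na d,\\
\tau&=S_d(\na v,w)-v\otimes v-\na d\odot\na d+(\na\Phi\otimes\na\Phi)\ve(d),\\
J&=\textstyle\sum_kz_kj_k+\ve_a(\eta\otimes d+d\otimes\eta)\na\Phi .
\end{align*}
The \emph{extended system} is
\begin{equation}\label{ext}
\left\{
\begin{aligned}
\pa_tu_k&=e^{z_k\Phi}\dv j_k+z_ku_kL(d)^{-1}\dv J,\\
\pa_t\Phi&=L(d)^{-1}\dv J,\\
\pa_tv&=\PP\dv\tau,\\
\pa_td&=\eta .
\end{aligned}\right.
\end{equation}
Let the subscript $B$ stand for the linear conditions $\nu\cdot\cD_k\na u_k=0$
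on $\pa\Omega$. We pose \eqref{ext} in the spaces
\[
Y_0=L_p\times H^2_{p,D}\times Z_0,\qquad
Y_1=H^2_{p,B}\times H^2_{p,D}\times Z_1 .
\]
Standard interpolation results \cite{Ama00,Tri78} give
\[
Y_{\gamma,\mu}:=(Y_0,Y_1)_{\mu-1/p,p}
=W^s_{p,B}\times H^2_{p,D}\times Z_{\gamma,\mu}.
\]
We write $\YY(J_T)=H^1_{p,\mu}(J_T;Y_0)\cap L_{p,\mu}(J_T;Y_1)$. The principal
part of the last two equations is the operator $\cA(\tilde d)\in\cL(Z_1,Z_0)$,
a polynomial in $\tilde d\in H^1_p$, given by
\begin{equation}\label{cA}
\cA(\tilde d)(v,d)=-\big(\PP\dv S_{\tilde d}(\na v,w),\,w\big),\qquad
w=\gamma_1^{-1}\big(\Delta d-r_{\tilde d}(\na v)\big).
\end{equation}

\begin{lemma}\label{lem:ql}
System \eqref{ext} has the form $\pa_ty+\sA(y)y=\sF(y)$ with a real analytic map
$(\sA,\sF):Y_{\gamma,\mu}\to\cL(Y_1,Y_0)\times Y_0$. Moreover,
\begin{equation}\label{tri}
\sA(\tilde y)y=\Big(\big(-\dv(\cD_k\na u_k)\big)_k,\
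\mathsf C(\tilde y)(u,v,d),\ \cA(\tilde d)(v,d)\Big),
\end{equation}
where $\mathsf C(\tilde y)\in\cL(H^2_{p,B}\times Z_1,H^2_{p,D})$.
\end{lemma}

\begin{proof}
Put $\zeta_0=(u,\Phi,\na\Phi,v,d,\na d)$ and $\zeta_1=(\na u,\na v,\Delta d)$.
The linear map $y\mapsto\zeta_0$ is bounded from $Y_{\gamma,\mu}$ to the algebra
$H^1_p$. The map $y\mapsto\zeta_1$ is bounded from $Y_1$ to $H^1_p$ and from
$Y_{\gamma,\mu}$ to $L_p$. Each of $\eta$, $\tau$, $J$ has the form
$a(\zeta_0)\zeta_1+b(\zeta_0)$ with entire functions $a$ and $b$. In the last
three equations of \eqref{ext} we assign the terms $a(\zeta_0)\zeta_1$ to $\sA$
and the terms $b(\zeta_0)$ to $\sF$. This gives the last two entries of
\eqref{tri}, with the required mapping properties.

The right side of the first equation equals $\dv(\cD_k\na u_k)$ plus
\[
-v\cdot\na u_k-z_k\na\Phi\cdot(\cD_k\na u_k-u_kv)+z_ku_kL(d)^{-1}\dv J .
\]
This expression is analytic from $Y_{\gamma,\mu}$ to $L_p$, since $J$ is, and
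since $L(d)^{-1}\dv$ maps $L_p$ to $H^1_p$. We assign it to $\sF$.
\end{proof}

The two systems are linked by the maps
\[
\Psi(z)=\big((e^{z_k\Phi(z)}c_k)_k,\,\Phi(z),\,v,\,d\big),\qquad
\Pi(y)=\big((e^{-z_k\Phi}u_k)_k,\,v,\,d\big).
\]
Clearly $\Pi\circ\Psi=\mathrm{id}$. If $u_k=e^{z_k\Phi}c_k$, then
\begin{equation}\label{slot}
\na c_k+z_kc_k\na\Phi=e^{-z_k\Phi}\na u_k .
\end{equation}
So the no-flux condition for $\bc$ is the condition $B$ for $u$. Multiplication
by $H^2_p$ is bounded on $L_p$ and $H^2_p$, hence on $W^s_p$. Likewise, the
Banach algebra $H^1_{p,\mu}(J_T;H^2_p)$ acts boundedly on
$H^1_{p,\mu}(J_T;L_p)\cap L_{p,\mu}(J_T;H^2_p)$. Therefore
$\Psi:\cM_\mu\to Y_{\gamma,\mu}$ is locally Lipschitz, and $\Pi$ is real
analytic as a map
\begin{equation}\label{Pi}
Y_{\gamma,\mu}\to X_{\gamma,\mu},\qquad Y_1\to X_1,\qquad
\YY(J_T)\to\EE_{1,\mu}(J_T).
\end{equation}

\begin{lemma}\label{lem:equiv}
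Let $z^0\in\cM_\mu$. The solutions $z\in\EE_{1,\mu}(J_T)$ of \eqref{PDE}
correspond one-to-one to the solutions $y\in\YY(J_T)$ of \eqref{ext} with
$y(0)=\Psi(z^0)$, by $y=\Psi(z)$ and $z=\Pi(y)$.
\end{lemma}

\begin{proof}
Let $y\in\YY(J_T)$ and $c_k=e^{-z_k\Phi}u_k$. By \eqref{slot} the Nernst--Planck
equation reads $\pa_tc_k=\dv j_k$. The equations for $v$ and $d$ are the same in
both systems. If $\pa_td=\eta$, the product rule gives
\begin{align}
e^{z_k\Phi}(\pa_tc_k-\dv j_k)
 &=\pa_tu_k-e^{z_k\Phi}\dv j_k-z_ku_k\pa_t\Phi,\label{id1}\\
\pa_t(L(d)\Phi)-\textstyle\sum_kz_k\dv j_k&=L(d)\pa_t\Phi-\dv J.\label{id2}
\end{align}

Suppose that $y$ solves \eqref{ext} with $y(0)=\Psi(z^0)$. Then both right sides
vanish. Thus $\pa_tc_k=\dv j_k$, and $L(d)\Phi-\sum_kz_kc_k$ is constant in
time. It is zero at $t=0$. Hence $z=\Pi(y)$ solves \eqref{PDE}, and $y=\Psi(z)$.

Conversely, let $z$ solve \eqref{PDE}. We have
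$(\bc,d)\in H^1_{p,\mu}(J_T;L_p\times H^1_p)$, and $\Phi(z)$ is an analytic
function of $(\bc,d)$ near this compact orbit. The chain rule gives
$\Phi(z)\in H^1_{p,\mu}(J_T;H^2_{p,D})$, so $y=\Psi(z)\in\YY(J_T)$. Now both
left sides in \eqref{id1} and \eqref{id2} vanish, which yields \eqref{ext}.
\end{proof}

\section{The linearized problem and maximal regularity}\label{sec:lin}
\noindent
An operator $A\in\cL(E_1,E_0)$ has \emph{maximal regularity} if, for all
$T<\infty$ and $f\in L_p(J_T;E_0)$, the problem $\pa_tx+Ax=f$, $x(0)=0$, has a
unique solution in $H^1_p(J_T;E_0)\cap L_p(J_T;E_1)$. We fix
$\tilde d\in C^1(\bar\Omega)$ with values in $\cO$ and show that
$\cA=\cA(\tilde d)$ has this property. We drop the subscript from $S_{\tilde d}$
and $r_{\tilde d}$, and we complexify all spaces. The following classical facts
will be used.

\smallskip\noindent
(a) \emph{Stationary problems} \cite{ADN64,GM82}. Let $a$ be a tensor with
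coefficients in $C^1(\bar\Omega)$ and $aG:G\ge c|G|^2$ for all real matrices
$G$, where $c>0$. Then $(v,d)\mapsto(-\PP\dv(a\na v),d-\Delta d)$ is an
isomorphism $Z_1\to Z_0$.

\smallskip\noindent
(b) \emph{Their local $L_2$-estimates.} Let $|\cdot|_h$ be the norm in
$L_2(\Omega\cap B(x,h))$. There is $h_0\in(0,1]$ such that, uniformly in
$x\in\Omega$ and $h\le h_0$,
\begin{align*}
|\na^2v|_h&\lesssim|f|_{2h}+h^{-1}|\na v|_{2h}+h^{-2}|v|_{2h},\\
|\na^2\phi|_h&\lesssim|\Delta\phi|_{2h}+h^{-1}|\na\phi|_{2h},\\
|\na^3\phi|_h&\lesssim|\na\Delta\phi|_{2h}+h^{-1}|\Delta\phi|_{2h}
 +h^{-2}|\na\phi|_{2h}.
\end{align*}
Here $-\dv(a\na v)+\na\pi=f$, $\dv v=0$, and $v=\pa_\nu\phi=0$ on $\pa\Omega$.
The pressure does not appear because Ne\v cas' inequality bounds its
$L_2$-oscillation by $C(|\na v|_{2h}+h|f|_{2h})$.

\smallskip\noindent
(c) \emph{Weighted Helmholtz projection.} For a Muckenhoupt weight
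$\omega\in A_2(\R^n)$, the operator $\PP$ is bounded on $L_2(\Omega,\omega\,dx)$
\cite{Fro00}, with a bound depending only on $\Omega$ and the $A_2$-constant.
This is the usual bound \cite{CF74} for a Calder\'on--Zygmund operator: the
kernel of $I-\PP$ is the mixed second derivative of the Neumann function, which
obeys the standard estimates \cite{Sol70}.

\smallskip\noindent
(d) \emph{Weis' theorem} \cite{Wei01}. Let $E_0$ be isomorphic to a closed
subspace of $L_p(\Omega;\mathbb C^m)$. Suppose that $\lambda+A$ is invertible
for $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge\lambda_0$, and that
\[
\Big\|\Big(\sum_i|\lambda_i(\lambda_i+A)^{-1}f_i|^2\Big)^{1/2}\Big\|_{L_p}
\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_{L_p}
\]
for all finite families of such $\lambda_i$ and of $f_i\in E_0$. Then $A$ has
maximal regularity.

\begin{lemma}\label{lem:coercive}
There are $c>0$ and a smooth field $W$ of symmetric positive definite matrices
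on $\bar\Omega$ such that, for all real $G$ and $w$,
\[
Q(G,w):=S(G,w):G+(\gamma_1w+r(G))\cdot Ww\ge c\,(|G|^2+|w|^2).
\]
\end{lemma}

\begin{proof}
The form $Q$ is affine in $W$ and continuous in $\tilde d$. By a partition of
unity it suffices to find $W$ for a single vector $d\in\cO$. For $d=0$ take
$W=I$. Otherwise let $W$ be the identity on $d^\perp$ and let $Wd=\theta d$,
with $\theta>0$ to be chosen. Write $P=P(d)$. Since $Vd\perp d$, we have
$PVd=WVd=Vd$, and a direct computation gives
\begin{equation}\label{SG}
\begin{aligned}
S(G,w):G={}&\tfrac{\alpha_4}2|G|^2+\alpha_1(Dd\cdot d)^2+\beta|Dd|^2\\
&+\kappa\,\ow\cdot PDd-(\gamma_1\ow+\gamma_2Dd)\cdot Vd .
\end{aligned}
\end{equation}
On the other hand,
$(\gamma_1w+r(G))\cdot Ww=(\gamma_1\ow+\gamma_2PDd)\cdot(W\ow+Vd)$. The terms
containing $Vd$ cancel in the sum. Split $Dd=a+a_0d/|d|$ and $\ow=b+b_0d/|d|$
with $a,b\perp d$. Then
\begin{align*}
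Q={}&\tfrac{\alpha_4}2|G|^2
 +\big[\beta|a|^2+(\kappa+\gamma_2)\,a\cdot b+\gamma_1|b|^2\big]\\
&+\big[(\beta+\alpha_1|d|^2)a_0^2+(1-|d|^2)(\kappa+\theta\gamma_2)a_0b_0
 +\theta\gamma_1b_0^2\big].
\end{align*}
The first bracket is positive definite by \eqref{pos}. We have
$\inf_{\theta>0}(\kappa+\theta\gamma_2)^2/(4\theta)=\max\{\kappa\gamma_2,0\}$.
So by \eqref{O} the second bracket is positive definite for a suitable $\theta$.
\end{proof}

Let $M$ be the centered maximal operator on $\R^n$. Let $q$ be the exponent
conjugate to $p/2$, and put $C_0=2\|M\|_{\cL(L_q)}$. For $(v,d)\in Z_1$ and
$(f,g)=(\lambda+\cA)(v,d)$ we write
\[
U=(v,d,\na d),\qquad F=(f,g,\na g).
\]

\begin{lemma}\label{lem:weighted}
There are $K\ge1$ and $C>0$ with the following property. Let
$\operatorname{Re}\lambda\ge0$ and $h:=K|\lambda|^{-1/2}\le h_0$. Let $\omega$
be a positive, locally Lipschitz function on $\R^n$ with
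\begin{equation}\label{weight}
|\na\omega|\le\omega/h,\qquad M\omega\le C_0\,\omega .
\end{equation}
Then
\[
\int_\Omega\big(|\lambda U|^2+|\na^2U|^2\big)\,\omega\le C\int_\Omega|F|^2\omega .
\]
\end{lemma}

\begin{proof}
Implicit constants are independent of $K$, $\lambda$ and $\omega$. Note that
$1\le h^{-1}\le|\lambda|^{1/2}$. Denote the norms in $L_2(\Omega,\omega\,dx)$
and $L_2(\Omega,\omega^{-1}dx)$ by $\|\cdot\|$ and $\|\cdot\|_*$. By
\eqref{weight}, both weights belong to $A_2$ with a fixed constant, and they
vary by at most a fixed factor on balls of radius $2h$. We square the estimates
in (b), multiply by $\omega^{\pm1}(x)$ and integrate over $x\in\Omega$. This
shows that they hold globally in both norms.

With $w$ as in \eqref{cA} and $S=S(\na v,w)$, the resolvent equation reads
\begin{equation}\label{res}
\lambda v-\dv S+\na\pi=f,\qquad\lambda d-w=g,\qquad
\Delta d=\gamma_1w+r(\na v),
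\end{equation}
where $\na\pi=(I-\PP)\dv S$. Put
\[
\Gamma=(\na v,w),\qquad E=|\lambda|\,\|U\|+|\lambda|^{1/2}\|\Gamma\| .
\]

\smallskip\noindent
\emph{Step 1: second derivatives.} The second equation gives
$\|\na w\|\le E+\|F\|$. The first is a stationary Stokes system with the tensor
$a=S(\cdot,0)$, which is coercive by Lemma~\ref{lem:coercive}, and with right
side $f-\lambda v+\dv S(0,w)$. So (b) gives $\|\na^2v\|\lesssim E+\|F\|$.
Applying (b) to the third equation as well, we obtain
\begin{equation}\label{second}
\|\na\Gamma\|+\|\na^2U\|\lesssim E+\|F\| .
\end{equation}

\smallskip\noindent
\emph{Step 2: the pressure.} Let $\na\phi=(I-\PP)(\omega\bar v)$. Then
$\Delta\phi=\bar v\cdot\na\omega$ and $\pa_\nu\phi=0$. By (c) and (b),
\[
\|\na\phi\|_*\lesssim\|v\|,\qquad\|\na^2\phi\|_*\lesssim h^{-1}\|v\| .
\]
Since $I-\PP$ is symmetric,
\[
\int_\Omega\na\pi\cdot\omega\bar v=\int_\Omega\dv S\cdot\na\phi
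=\int_{\pa\Omega}S\nu\cdot\na\phi-\int_\Omega S:\na^2\phi .
\]
The divergence theorem, applied with a smooth extension of $\nu$, gives
$\int_{\pa\Omega}|\psi|^2\omega\lesssim\|\psi\|(\|\na\psi\|+h^{-1}\|\psi\|)$,
and the same for $\omega^{-1}$. Together with
$\|S\|\lesssim|\lambda|^{-1/2}E$, $\|v\|\le|\lambda|^{-1}E$ and \eqref{second},
this yields
\[
\int_{\pa\Omega}|S|^2\omega\lesssim|\lambda|^{-1/2}(E+\|F\|)^2,\qquad
\int_{\pa\Omega}|\na\phi|^2\omega^{-1}\lesssim h^{-1}|\lambda|^{-2}E^2 .
\]
The interior term is at most
$\|S\|\,\|\na^2\phi\|_*\lesssim K^{-1}|\lambda|^{-1}E^2$. Hence
\begin{equation}\label{pressure}
\Big|\int_\Omega\na\pi\cdot\omega\bar v\Big|
\lesssim K^{-1/2}|\lambda|^{-1}E\,(E+\|F\|).
\end{equation}

\smallskip\noindent
\emph{Step 3: the energy.} Test the first equation in \eqref{res} with
$\omega\bar v$, the second with $\omega\bar d$, and the $\pa_j$-derivative of
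the second with $\omega W\pa_j\bar d$. We add the results and integrate by
parts, using $v=\pa_\nu d=0$ on $\pa\Omega$. Then we substitute the third
equation for $\Delta\bar d$. With
\[
\mathfrak e=|v|^2+|d|^2+\textstyle\sum_jW\pa_jd\cdot\pa_j\bar d,\qquad
\mathfrak q=S:\na\bar v+Ww\cdot\overline{(\gamma_1w+r(\na v))},
\]
we find
\[
\Big|\int_\Omega(\lambda\mathfrak e+\mathfrak q)\,\omega\Big|
\lesssim\|F\|\,\|U\|+h^{-1}\|\Gamma\|\,\|U\|
+\Big|\int_\Omega\na\pi\cdot\omega\bar v\Big| .
\]
By Lemma~\ref{lem:coercive},
$|\mathfrak q|\lesssim|\Gamma|^2\lesssim\operatorname{Re}\mathfrak q$. Taking
first the real part and then the modulus, we see that the left side controls
$|\lambda|\,\|U\|^2+\|\Gamma\|^2\gtrsim|\lambda|^{-1}E^2$. Now \eqref{pressure}
gives
\[
E^2\lesssim E\,\|F\|+K^{-1/2}E^2 .
\]
For $K$ large we get $E\lesssim\|F\|$, and \eqref{second} completes the proof.
\end{proof}

\begin{proposition}\label{pro:MR}
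The operator $\cA(\tilde d)$ has maximal regularity. So has $\sA(\tilde y)$ for
every $\tilde y\in Y_{\gamma,\mu}$ whose director takes values in $\cO$.
\end{proposition}

\begin{proof}
Compose $\cA$ with the automorphism $(f,g)\mapsto(f-\PP\dv S(0,g),g)$ of $Z_0$.
The result is the triangular operator
\[
(v,d)\mapsto\big(-\PP\dv S(\na v,0),\ \gamma_1^{-1}(r(\na v)-\Delta d)\big).
\]
By (a) and the compactness of $Z_1\hookrightarrow Z_0$, the operator
$\lambda+\cA$ is therefore Fredholm of index zero. Let
$\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge(K/h_0)^2$.
Lemma~\ref{lem:weighted} with $\omega=1$ shows that $\lambda+\cA$ is injective,
hence invertible.

Let $\varphi\ge0$ have norm one in $L_q(\R^n)$, and set
$\omega_0=\sum_{j\ge0}C_0^{-j}M^j\varphi$. Then
\[
\varphi\le\omega_0,\qquad\|\omega_0\|_{L_q}\le2,\qquad M\omega_0\le C_0\,\omega_0 .
\]
With $k_h(x)=h^{-n}e^{-|x|/h}$, the function $\omega=k_h*\omega_0$ satisfies
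\eqref{weight}, and $\omega\lesssim M\omega_0\lesssim\omega_0$. Since $n\le3$
and $|\lambda|h^2=K^2$ is now fixed, the scaled Sobolev inequality gives
\[
|\lambda U(x)|^2\lesssim\int_\Omega k_h(x-x')
\big(|\lambda U|^2+|\na^2U|^2\big)(x')\,dx',\qquad x\in\Omega .
\]
We integrate against $\omega_0$ and apply Lemma~\ref{lem:weighted}:
\[
\int_\Omega|\lambda U|^2\varphi
\lesssim\int_\Omega\big(|\lambda U|^2+|\na^2U|^2\big)\,\omega
\lesssim\int_\Omega|F|^2\omega_0 .
\]
The weight $\omega_0$ does not depend on $\lambda$. Sum over a finite family
$(\lambda_i,F_i)$, use H\"older's inequality, and take the supremum over
$\varphi$. This gives the estimate in (d), with $Z_0$ embedded in $L_p$ by
$(v,d)\mapsto U$. So $\cA$ has maximal regularity.

The scalar operator $-\dv(\cD_k\na\,\cdot\,)$ with the boundary condition $B$
has maximal regularity by \cite[Theorem 6.3.2]{PS16}. In view of \eqref{tri}, we
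solve $\pa_ty+\sA(\tilde y)y=f$ first for $u$ and $(v,d)$, and then obtain
$\Phi$ by integration in time.
\end{proof}

\section{Existence and regularity of solutions}\label{sec:main}
\noindent
Let $\cM_\mu^\cO=\{z\in\cM_\mu:d(\bar\Omega)\subset\cO\}$. This is an open
subset of $\cM_\mu$ that contains all states with $|d|=1$. It equals $\cM_\mu$
if $\kappa\gamma_2\le0$.

\begin{theorem}\label{thm:main}
Assume \eqref{pos} and \eqref{pmu}, and let $z^0\in\cM^\cO_\mu$. Then
\eqref{PDE} has a maximal solution $z=z(\cdot,z^0)$ in $\cM^\cO_\mu$, defined on
an interval $[0,T_+(z^0))$ with $T_+(z^0)>0$. For each $T<T_+(z^0)$ it is the
unique solution with
\[
(z,\pi)\in\EE_{1,\mu}(J_T)\times L_{p,\mu}(J_T;\dot H^1_p).
\]
It has the following properties.
\begin{itemize}
\item $t^j\pa_t^jz\in\EE_{1,\mu}(J_T)$ for all $j\in\mathbb N$ and
$T<T_+(z^0)$, and
\[
z\in C^\infty((0,T_+(z^0));X_1)\cap C^\omega((0,T_+(z^0));X_{\gamma,\mu}).
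\]
\item The solutions form a locally Lipschitz semiflow on $\cM^\cO_\mu$. More
precisely, for $T<T_+(z^0)$ the map $z^1\mapsto z(\cdot,z^1)\in\EE_{1,\mu}(J_T)$
is defined and Lipschitz on a neighborhood of $z^0$ in $\cM^\cO_\mu$.
\item If $|d^0|=1$, then $|d(t)|=1$ for all $t<T_+(z^0)$.
\item If $c_k^0\ge c_*>0$ on $\bar\Omega$ and $T<T_+(z^0)$, then
\[
c_k(t)\ge Ae^{-Bt}c_*\quad\text{on }\bar\Omega,\qquad 0\le t\le T.
\]
The constants $A,B>0$ depend only on $\Omega$, $\cD_k$, $z_k$ and a bound for
$\na\Phi$ in $L_\infty(J_T\times\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the standard theory of quasilinear equations
\cite[Theorem 5.1.1, Corollary 5.1.2, Theorem 5.2.1]{PS16}, which says the
following. Let $Y_1\hookrightarrow Y_0$ be dense and let
$\mathcal V\subset Y_{\gamma,\mu}$ be open. Suppose that
$(\sA,\sF):\mathcal V\to\cL(Y_1,Y_0)\times Y_0$ is real analytic and that each
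$\sA(y)$ has maximal regularity. Then for every $y^0\in\mathcal V$:
\begin{itemize}
\item[(i)] the problem $\pa_ty+\sA(y)y=\sF(y)$, $y(0)=y^0$, has a unique maximal
solution in $\mathcal V$ that belongs to $\YY(J_T)$ for all $T<T_+$;
\item[(ii)] for some $T>0$, the solution map into $\YY(J_T)$ is defined and
Lipschitz near $y^0$;
\item[(iii)] $t^j\pa_t^jy\in\YY(J_T)$ for all $j$ and $T<T_+$, and
$y\in C^\infty((0,T_+);Y_1)\cap C^\omega((0,T_+);Y_{\gamma,\mu})$.
\end{itemize}
Statement (ii) extends to every $T<T_+$, by applying it on finitely many
overlapping time intervals along the compact orbit.

By Lemma~\ref{lem:ql} and Proposition~\ref{pro:MR}, the hypotheses hold for
\eqref{ext} with $\mathcal V=\{y\in Y_{\gamma,\mu}:d(\bar\Omega)\subset\cO\}$.
Take $y^0=\Psi(z^0)$ and $z=\Pi(y)$. Existence, maximality and uniqueness follow
from (i) and Lemma~\ref{lem:equiv}. A second solution agrees with $z$ as long as
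its director stays in $\cO$, and hence on all of $[0,T]$ by continuity.

Uniqueness gives the semiflow property. The solution map is Lipschitz by (ii),
because $\Psi$ and $\Pi$ are locally Lipschitz. The time regularity follows from
(iii) and \eqref{Pi}; for $t^j\pa_t^jc_k$ apply Leibniz' rule to
$c_k=e^{-z_k\Phi}u_k$.

\medskip\noindent
Let $|d^0|=1$ and $\varphi=|d|^2-1$. As in \cite{DLS26}, we multiply the
director equation by $2d$ and use $P(d)d=-\varphi d$. This gives
\[
\gamma_1(\pa_t\varphi+v\cdot\na\varphi)-\Delta\varphi
=2\big(|\na d|^2+\gamma_2Dd\cdot d-\ve_a(\na\Phi\cdot d)^2\big)\varphi ,
\]
with $\pa_\nu\varphi=0$ and $\varphi(0)=0$. The coefficient on the right is
bounded on $J_T\times\Omega$. Testing with $\varphi$ and applying Gronwall's
lemma yields $\varphi=0$.

\medskip\noindent
Finally, let $c_k^0\ge c_*>0$. Since $c_k$ is continuous, it suffices to prove
the lower bound on any interval $[0,t_1]\subset[0,T]$ on which $c_k>0$. The
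bound then prevents a first zero. Normalize Lebesgue measure on $\Omega$, and
put $f=c_*/c_k$ and $\psi=f^{m/2}$ for $m\ge1$. From $\pa_tc_k=\dv j_k$ and
$\nu\cdot j_k=0$ we get
\[
\frac d{dt}\|\psi\|_2^2=\frac{m+1}m\int_\Omega
\big(-4\cD_k\na\psi\cdot\na\psi+2m\,\psi\na\psi\cdot(z_k\cD_k\na\Phi-v)\big).
\]
The term containing $v$ integrates to zero. With
$B=1+\alpha^{-1}\|z_k\cD_k\na\Phi\|_{L_\infty(J_T\times\Omega)}^2$, Young's
inequality gives
\begin{equation}\label{moser}
\frac d{dt}\|\psi\|_2^2+2\alpha\|\na\psi\|_2^2\le Bm^2\|\psi\|_2^2 .
\end{equation}
Let $a_m=\max\{1,\sup_{t\le t_1}\|f(t)\|_m\}$. As $f(0)\le1$, the case $m=1$
gives $a_1\le e^{Bt_1}$. Next we insert Nash's inequality
\[
\|\psi\|_2^2\le\delta\|\na\psi\|_2^2+C(1+\delta^{-n/2})\|\psi\|_1^2,\qquad
\delta=\alpha/(Bm^2),
\]
into \eqref{moser}. For $m\ge2$ this gives
\[
\frac d{dt}\|\psi\|_2^2+Bm^2\|\psi\|_2^2\le Cm^{n+2}a_{m/2}^m ,
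\]
and hence $a_m\le(Cm^n)^{1/m}a_{m/2}$. The product of these factors over
$m=2,4,8,\dots$ converges, say to $1/A$. Thus
$\|f(t_1)\|_\infty\le A^{-1}e^{Bt_1}$, which is the assertion.
\end{proof}

\begin{remark}
The set $\cO$ enters only through the maximal regularity of $\cA(\tilde d)$. For
unit directors this property is contained in \cite[Theorem 5.1]{HP17}. A reader
who imports it, as \cite{DLS26} does, needs only the last paragraph of
Section~\ref{sec:lin}. For $\kappa\gamma_2>0$ we do not claim that the radius of
$\cO$ is optimal, only that some bound on $|d^0|$ is necessary.
\end{remark}

\appendix
\section{Nonexistence for long directors}\label{app}
\noindent
This appendix is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}
Let $\kappa\gamma_2>0$ and let $R$ be sufficiently large. Then there is
$z^0=(0,v^0,Re_1)\in\cM_\mu$ such that \eqref{PDE} has no solution in
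$\EE_{1,\mu}(J_T)$ for any $T>0$.
\end{proposition}

\begin{proof}
Let $d_*=Re_1$, $S=S_{d_*}$, $r=r_{d_*}$ and $\xi=(e_1+e_2)/\sqrt2$. The symbol
of $\cA(d_*)$ in the direction $\xi$ is the linear map on $\xi^\perp\times\R^n$
given by
\[
\Sigma(a,b)=\big(P(\xi)S(a\otimes\xi,w)\xi,\ w\big),\qquad
w=\gamma_1^{-1}\big(b-r(a\otimes\xi)\big).
\]
Take $a=(e_1-e_2)/\sqrt2$, $G=a\otimes\xi$ and $b=r(G)/(1+\gamma_1\lambda)$ with
$\lambda>0$. Then $w=-\lambda b$, $Dd_*=Re_1/2$ and $Vd_*=-Re_2/2$. The vector
$S(G,w)\xi$ lies in the span of $e_1$ and $e_2$. Hence
$\Sigma(a,b)=-\lambda(a,b)$ if and only if $\lambda+S(G,w):G=0$. By \eqref{SG}
this means
\begin{equation}\label{disp}
4\lambda+2\alpha_4+\alpha_1R^4+\beta R^2
+R^2\,\frac{\gamma_1-\lambda\kappa\gamma_2(1-R^2)^2}{1+\gamma_1\lambda}=0 .
\end{equation}
The left side is positive at $\lambda=0$, and for large $R$ it is negative at
$\lambda=1$. So $\Sigma$ has an eigenvalue $-\lambda<0$. Let $(a',b')$ be a
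corresponding real eigenvector of $\Sigma^{\sf T}$. Then $a'\ne0$, because the
second component of $\Sigma(0,b)$ is $b/\gamma_1$.

Suppose that a solution exists, and put $\mathcal N(t)=\|(v,d)(t)\|_{Z_1}$.
H\"older's inequality gives $\|d(t)-d_*\|_{H^1_p}\lesssim t^{s/2}$.
Lemmas~\ref{lem:ql} and \ref{lem:equiv} hold for directors of any length, so
\[
(\pa_t+\cA(d_*))(v,d)=(f,g),\qquad
\|(f,g)(t)\|_{Z_0}\lesssim1+t^{s/2}\mathcal N(t).
\]
Fix a real function $\chi\in C_c^\infty(\Omega)$, $\chi\ne0$. For $k\ge1$ set
$\hat\psi=\int_\Omega\chi\psi\,e^{-ik\xi\cdot x}dx$. Integration by parts shows
that $\hat\psi$ and $\widehat{\pa_j\psi}-ik\xi_j\hat\psi$ are
$O(k^{-\ell}\|\psi\|_{H^\ell_p})$. In particular,
$\xi\cdot\hat v=O(k^{-3}\mathcal N)$, and the pressure $\pi_*$ of the frozen
operator satisfies $P(\xi)\widehat{\na\pi_*}=O(k^{-1}\mathcal N)$. It follows
that
\[
(\pa_t+k^2\Sigma)\big(P(\xi)\hat v,\,ik\hat d\,\big)
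=O\big(1+(t^{s/2}+k^{-1})\mathcal N\big).
\]
The function $m=a'\cdot\hat v+ik\,b'\cdot\hat d$ is bounded uniformly in $k$,
and $m'-\lambda k^2m$ obeys the bound just displayed. We integrate backward from
$T$ and use H\"older's inequality with $\mathcal N\in L_{p,\mu}(J_T)$. As $s>1$,
\[
|m(0)|\lesssim e^{-\lambda k^2T}+k^{-2}+k^{-2s}+k^{-1-s}\lesssim k^{-2}.
\]
Since $d_*$ is smooth, we conclude that $a'\cdot\widehat{v^0}=O(k^{-2})$.

If this held for every admissible $v^0$, the uniform boundedness principle would
give $|a'\cdot\widehat{v^0}|\le Ck^{-2}\|v^0\|_{W^s_p}$, also for complex $v^0$.
Consider the solenoidal fields
\[
v^0=(ik)^{-1}\dv\big(\chi e^{ik\xi\cdot x}(a'\otimes\xi-\xi\otimes a')\big).
\]
As $k\to\infty$, the left side tends to $|a'|^2\int\chi^2>0$, while the right
side is $O(k^{s-2})$. This is a contradiction, since $s<2$.
\end{proof}

For example, take $\alpha_1=\alpha_2=0$, $\alpha_3=\alpha_4=1$, $\alpha_5=1/2$
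and $\alpha_6=3/2$. These coefficients satisfy \eqref{pos} and Parodi's relation
$\gamma_2=\kappa$. For $R=2$, equation \eqref{disp} becomes
$2\lambda^2-11\lambda+7=0$, which has positive roots.

\end{document}
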